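\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\SLF}{\ensuremath{\mathrm{SLF}}}
\newcommand{\OPT}{\ensuremath{\mathrm{OPT}}}
\newcommand{\ph}{\hat{p}}
\newcommand{\factor}{\lceil 1/\eps\rceil}

\title{A Little Counting Suffices for $\eps$-Clairvoyant Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\eps$-clairvoyant scheduling, the size of a job stays hidden until only an $\eps$ fraction of the job is left. Gupta, Kaplan, Lindermayr, Schl\"oter, and Yingchareonthawornchai (FOCS 2025) proved that the Shortest Lower-bound First algorithm is $\factor$-competitive for total flow time on one machine, and that no deterministic algorithm does better. Their proof and their 2026 simplification of it both carry an invariant through the schedule by induction over time.

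\medskip
We prove the same upper bound, for every $\eps\in(0,1]$, in about a page and with no such induction. For each threshold, a volume count over one time interval shows that the optimum has left enough small jobs unfinished. A short argument about two sorted lists turns these inequalities into the exact ratio.
\end{abstract}

\section{Introduction}

Jobs arrive over time at a single preemptive machine, and we want to minimize their total \emph{flow time}, the sum of the times from release to completion. If sizes are announced on arrival, Shortest Remaining Processing Time (SRPT) is optimal~\cite{Sch68}. If they are never announced, no constant competitive ratio is possible~\cite{MPT94}. Yingchareonthawornchai and Torng~\cite{YT17} proposed a model between these extremes.

\begin{quote}
\textbf{$\eps$-Clairvoyant Model.} The scheduler is told the size $p_j$ of job $j$ at the moment when $j$ has received $(1-\eps)p_j$ units of processing, and it has no information about $p_j$ beforehand.
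\end{quote}

Gupta, Kaplan, Lindermayr, Schl\"oter, and Yingchareonthawornchai~\cite{GKLSY25} determined the best deterministic ratio in this model. Their algorithm, \emph{Shortest Lower-bound First} (\SLF), gives every job the smallest size consistent with what has been observed, and runs SRPT on these optimistic sizes. Its analysis is far longer than its description, even after the simplification in~\cite{GKLSY26a}. We show that the analysis can be short as well.

\subsection{Our Results}

We give a new, self-contained proof of the main theorem of~\cite{GKLSY25}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\eps\in(0,1]$. On every instance, the total flow time of the deterministic $\eps$-clairvoyant algorithm \SLF{} is at most $\factor$ times the optimum.
\end{theorem}

The proof allows equal job sizes and arbitrary tie-breaking among jobs of known size. It does not use the optimality of SRPT, which it recovers as the case $\eps=1$.

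\subsection{Our Proof Technique}

Like the earlier proofs, ours fixes a time $t$ and compares the number of jobs unfinished by \SLF{} and by the optimum. We measure every job by its optimistic size at time $t$, and we call the optimistic remaining time of a job its \emph{estimate}.

\paragraph{An Illustrative Special Case.}
Suppose that all jobs arrive at time $0$, and that at time $t$ the algorithm is sharing the machine among its $n$ unfinished jobs, each with estimate $x$. The optimistic sizes of all jobs then sum to $t+nx$, and none exceeds $x/\eps$. By time $t$, any schedule can finish jobs of total size at most $t$. So it leaves jobs of total optimistic size at least $nx$ unfinished, and there are at least $\eps n$ of them.

\paragraph{Covering and Counting.}
In general the estimates differ, so we repeat this count for each threshold $x$. We use the longest interval ending at $t$ in which \SLF{} always has a job of estimate at most $x$. In this interval \SLF{} works only on newly released jobs of optimistic size at most $x/\eps$, except for at most one older job, which takes at most $x$ time. The count therefore goes through with an additive loss of $x$. If $x$ is the $i$th smallest estimate in the queue, the loss is just the $i$th term of a sum. This gives the Covering Lemma. The Counting Lemma, which involves no scheduling, shows that these inequalities together force the ratio $\factor$.

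\subsection{Related Work}

\paragraph{Earlier Proofs.}
The proof in~\cite{GKLSY25} moves release dates earlier and maintains a fractional matching of bounded prefix expansion between the two queues. The simplest earlier proof that we know of is the note~\cite{GKLSY26a} by the same authors. It replaces the matching by a volume invariant, and the early releases by frozen jobs and leaders. It then cuts the schedule into intervals of two types and propagates the invariant across them with a Fast Forward Lemma and a Suffix Carving Lemma. We need none of these tools, and we never track the state of the optimum before time $t$. Ratios of $O(1/\eps)$, without the tight constant, are proved in~\cite{LS26} and, for a different algorithm in a more general model, in~\cite{GKLSY26b}.

\paragraph{Ideas That We Borrow.}
The algorithm and its optimistic sizes are from~\cite{GKLSY25}. Bounding the optimum by the \emph{excess} of a set of jobs, meaning its total size minus the time available for it, underlies the covering formulation of Bansal and Pruhs~\cite{BP14}. Gupta, Kumar, Panigrahi, and Wang~\cite{GKPW26} apply excess bounds to the jobs released since the algorithm last worked above a threshold, and combine the thresholds by dual fitting. The paper~\cite{GKLSY26b} extends their method and computes the excess with ``effective'' sizes that lie between the elapsed time and the true size. Our optimistic sizes play that role. The one older job in our interval is what queueing theory calls a \emph{recycled} job; see Scully, Harchol-Balter, and Scheller-Wolf~\cite{SHS18}. Our contribution is the exact form that the excess bound takes for \SLF, and the counting argument that replaces dual fitting and loses no constant factor.

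\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} defines \SLF, states the two lemmas, and derives Theorem~\ref{thm:main} from them. Sections~\ref{sec:cover} and~\ref{sec:count} prove the lemmas.

\section{Preliminaries}\label{sec:prelim}

An instance is a finite set of jobs, where job $j$ has release date $q_j\ge0$ and size $p_j>0$. The machine has unit speed and, as in~\cite{GKLSY25}, may be shared among several jobs. We write $e_j(u)$ for the processing that \SLF{} has given to $j$ by time $u$, and $r_j(u):=p_j-e_j(u)$. Job $j$ is \emph{active} at time $u$ if $q_j\le u$ and $r_j(u)>0$. Let $\SLF(u)$ be the set of active jobs, and let $\OPT(u)$ be the set of released and unfinished jobs in a fixed optimal schedule. The total flow times of the two schedules are $\int_0^\infty|\SLF(u)|\,du$ and $\int_0^\infty|\OPT(u)|\,du$. Throughout, $k:=\factor$.

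\section{The Algorithm and Analysis}\label{sec:alg}

\paragraph{The \SLF{} Algorithm.}
A released job $j$ is \emph{known} at time $u$ if $e_j(u)\ge(1-\eps)p_j$, and \emph{unknown} otherwise. Its \emph{optimistic size} and its \emph{estimate} are
\[
\ph_j(u):=\begin{cases} e_j(u)/(1-\eps) & \text{if $j$ is unknown,}\\ p_j & \text{if $j$ is known,}\end{cases}
\qquad\qquad
\eta_j(u):=\ph_j(u)-e_j(u).
\]
At each time, \SLF{} looks at the active jobs of minimum estimate. If some of them are known, it runs one of those. Otherwise it shares the machine equally among all of them.

We record three facts that can be read off this definition.

\begin{observation}\label{obs:basic}
The schedule of \SLF{} has the following properties.
\begin{enumerate}[(a),nosep]
\item From time $q_j$ on, $\eta_j$ is continuous and changes only while $j$ is processed. It rises while $j$ is unknown, and it equals $r_j$ once $j$ is known.
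\item For $t\ge q_j$ we have $\ph_j(t)\le p_j$ and $\eps\,\ph_j(t)=\max_{q_j\le u\le t}\eta_j(u)$.
\item Time splits into finitely many \emph{phases} $[a,b)$, with no release in $(a,b)$, in each of which \SLF{} idles, runs a single known job, or shares the machine among a fixed set of unknown jobs.
\end{enumerate}
\end{observation}

\begin{proof}
While $j$ is unknown, $\ph_j<p_j$ and $\eta_j=\frac{\eps}{1-\eps}e_j=\eps\ph_j$. The estimate reaches $\eps p_j=r_j$ at the moment when $j$ becomes known (which is its release if $\eps=1$), and it never rises again. This gives (a) and (b). For (c), start a new phase whenever a job is released, becomes known, or completes. Between two such events, the allocation changes only when the estimate of the sharing jobs catches up with that of a waiting job. Each such change either enlarges the sharing set or hands the machine to a known job, which keeps it until the next event. So there are finitely many changes.
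\end{proof}

\subsection{The Main Technical Statements}

Fix a time $t$ that is not a release date and at which $n:=|\SLF(t)|\ge1$. From now on, $\ph_j$ and $\eta_j$ without an argument refer to time $t$. They are defined by the schedule of \SLF{} for every released job, including the jobs in $\OPT(t)$. List the estimates of the jobs in $\SLF(t)$ as
\[
0<x_1\le x_2\le\dots\le x_n, \qquad\text{and set } x_{n+1}:=\infty .
\]
Here $x_1>0$ because a known active job has $\eta_j=r_j(t)>0$, while an unknown job was released before $t$ with estimate $0$ and so began to be processed at once.

\begin{lemma}[Covering Lemma]\label{lem:cover}
For every $i\in\{1,\dots,n+1\}$,
\[
\sum_{j\in\OPT(t)\,:\ \ph_j\le kx_i}\ph_j\ \ge\ x_1+\dots+x_{i-1}.
\]
\end{lemma}

\begin{lemma}[Counting Lemma]\label{lem:count}
Let $k\ge1$ be an integer, let $0<x_1\le\dots\le x_n<x_{n+1}=\infty$, and let $0\le z_1\le\dots\le z_m$ be real numbers. Suppose that
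\begin{equation}\label{eq:hyp}
\sum_{g\,:\ z_g\le kx_i}z_g\ \ge\ x_1+\dots+x_{i-1}\qquad\text{for every } i\in\{1,\dots,n+1\}.
\end{equation}
Then $n\le km$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_1\le\dots\le z_m$ be the optimistic sizes of the jobs in $\OPT(t)$. Lemma~\ref{lem:cover} gives~\eqref{eq:hyp}, so Lemma~\ref{lem:count} gives $|\SLF(t)|\le k\,|\OPT(t)|$. This inequality is trivial when $\SLF(t)$ is empty, so it holds at all times except possibly the finitely many release dates. Integrating over $t$ proves the theorem.
\end{proof}

\section{Proof of the Covering Lemma}\label{sec:cover}

Let $x:=x_i$. Call a job \emph{low} at time $u$ if it is active and $\eta_j(u)\le x$. Some job is low at time $t$. Let $s$ be the earliest time such that at every time in $[s,t]$ some job is low. (The infimum is attained, because a job that is low at times decreasing to $s$ is also low at $s$.) Let $L$ be the set of jobs that are low at some time in $[s,t]$, and let $N\subseteq L$ consist of those released at time $s$ or later.

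Throughout $[s,t]$, \SLF{} is busy and processes only low jobs. So an estimate larger than $x$ does not move during $[s,t]$, and by continuity no estimate crosses $x$ in either direction. Hence
\begin{equation}\label{eq:low}
\eta_j(u)\le x\qquad\text{for all $j\in L$ and all $u\in[\max\{s,q_j\},\,t]$.}
\end{equation}

\paragraph{Step 1: The jobs in $N$ are small.}
For $j\in N$, the bound~\eqref{eq:low} applies from the release of $j$ on. By Observation~\ref{obs:basic}(b), $\ph_j\le x/\eps\le kx$.

\paragraph{Step 2: $L\setminus N$ contains at most one job.}
Suppose that $j\in L\setminus N$, so $q_j<s$. Let $[a,b)$ be the phase with $a<s\le b$. By the minimality of $s$, there is a time $u\in[a,s)$ at which no job is low. Job $j$ is active at $u$, since it is released by time $a$ and is unfinished at time $s$. Together with~\eqref{eq:low}, this gives
\[
\eta_j(u)>x\ge\eta_j(s).
\]
This is impossible if $x=\infty$. Otherwise the estimate of $j$ falls during the phase $[a,b)$, so $j$ is the single known job that \SLF{} runs in this phase. Thus $j$ is unique, and $r_j(s)=\eta_j(s)\le x$.

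Let $\rho:=r_j(s)$ if this job exists, and $\rho:=0$ otherwise. We have shown that $\rho\le x_i$ if $i\le n$, and that $\rho=0$ if $i=n+1$.

\paragraph{Step 3: Comparing volumes.}
During $[s,t]$, \SLF{} gives $\ph_j-\eta_j$ units of processing to each $j\in N$. It gives $\rho-\eta_j$ units to the job $j\in L\setminus N$, if there is one, and nothing to any other job. Since it never idles in $[s,t]$,
\[
t-s\ =\ \sum_{j\in N}\ph_j+\rho-\sum_{j\in L}\eta_j .
\]
The optimal schedule processes every job of $N\setminus\OPT(t)$ entirely within $[s,t]$. Since $\ph_j\le p_j$, this gives $\sum_{j\in N\setminus\OPT(t)}\ph_j\le t-s$. Subtracting, we obtain
\[
\sum_{j\in N\cap\OPT(t)}\ph_j\ \ge\ \sum_{j\in L}\eta_j-\rho\ \ge\ x_1+\dots+x_{i-1}.
\]
For the last inequality, note that estimates are nonnegative and that $L$ contains every job of $\SLF(t)$ with estimate at most $x_i$. If $i\le n$, the sum over $L$ is therefore at least $x_1+\dots+x_i$, while $\rho\le x_i$. If $i=n+1$, it is at least $x_1+\dots+x_n$, while $\rho=0$.

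By Step~1, every job in $N\cap\OPT(t)$ has $\ph_j\le kx_i$, and the lemma follows. \qed

\section{Proof of the Counting Lemma}\label{sec:count}

Suppose that $n\ge km+1$. Set $x_1$ aside, and cut $x_2,\dots,x_{km+1}$ into $m$ consecutive blocks of $k$ terms. The $g$th block starts with its smallest term, $x_{(g-1)k+2}$. Let $h\in\{0,\dots,m\}$ be the largest number such that
\[
z_g\le k\,x_{(g-1)k+2}\qquad\text{for all } g=1,\dots,h .
\]
Each of these $z_g$ is at most the sum of the $g$th block. Since $x_1>0$, it follows that
\[
z_1+\dots+z_h\ <\ x_1+x_2+\dots+x_{hk+1}.
\]
Now take $i:=hk+2\le n+1$. By the choice of $h$, either $h=m$ or $z_{h+1}>kx_i$. In both cases the left side of~\eqref{eq:hyp} is at most $z_1+\dots+z_h$, while its right side is $x_1+\dots+x_{hk+1}$. This is a contradiction. \qed

\section{Closing Remarks}

The proof uses $\eps$ in only one way: the optimistic size of a job is at most $1/\eps$ times the largest estimate that the job has had. The ceiling appears because the blocks in Section~\ref{sec:count} need an integer length, and the lower bound of~\cite{GKLSY25} shows that it cannot be removed. It would be interesting to know whether a similar count can replace dual fitting when sizes are revealed only approximately~\cite{GKPW26,GKLSY26b}, and whether it gives tight constants there.

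{\small
\begin{thebibliography}{GKLSY26b}

\bibitem[BP14]{BP14}
N.~Bansal and K.~Pruhs.
The geometry of scheduling.
\emph{SIAM Journal on Computing} 43(5), 2014.

\bibitem[GKLSY25]{GKLSY25}
A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai.
A little clairvoyance is all you need.
In \emph{FOCS}, 2025. arXiv:2508.17759.

\bibitem[GKLSY26a]{GKLSY26a}
A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai.
A simpler analysis for $\eps$-clairvoyant flow time scheduling.
arXiv:2603.17542, 2026.

\bibitem[GKLSY26b]{GKLSY26b}
A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai.
Better late than never: Online flow time scheduling with online estimates.
arXiv:2609.07402, 2026.

\bibitem[GKPW26]{GKPW26}
A.~Gupta, A.~Kumar, D.~Panigrahi, and Z.~Wang.
An optimal online algorithm for robust flow time scheduling.
In \emph{SODA}, 2026.

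\bibitem[LS26]{LS26}
A.~Lindermayr and J.~Schl\"oter.
Delayed-clairvoyant flow time scheduling via a borrow graph analysis.
arXiv:2602.21827, 2026.

\bibitem[MPT94]{MPT94}
R.~Motwani, S.~Phillips, and E.~Torng.
Nonclairvoyant scheduling.
\emph{Theoretical Computer Science} 130(1), 1994.

\bibitem[Sch68]{Sch68}
L.~Schrage.
A proof of the optimality of the shortest remaining processing time discipline.
\emph{Operations Research} 16(3), 1968.

\bibitem[SHS18]{SHS18}
Z.~Scully, M.~Harchol-Balter, and A.~Scheller-Wolf.
SOAP: One clean analysis of all age-based scheduling policies.
\emph{Proceedings of the ACM on Measurement and Analysis of Computing Systems} 2(1), 2018. arXiv:1712.00790.

\bibitem[YT17]{YT17}
S.~Yingchareonthawornchai and E.~Torng.
Delayed-clairvoyant scheduling.
In \emph{MAPSP}, 2017.

\end{thebibliography}
}

\end{document}
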